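# Granular Brownian motion at finite mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intruder in a dilute driven granular gas is known to obey a linear Langevin equation when its mass $M$ is much larger than the mass $m$ of a grain. We analyse the underlying kinetic equation without truncating it, in any dimension $d\ge2$ and for a non-Gaussian gas. For every $M\ge\alpha m$, where $\alpha$ is the restitution coefficient, we prove that the velocity autocorrelation is positive and decays at least at the Langevin rate. We obtain explicit two-sided bounds on the temperature, the diffusion coefficient, the mobility and the autocorrelation at all times. We then compute the temperature and both transport coefficients exactly through order $(m/M)^2$, with a controlled remainder. The Einstein relation generically fails at that order.

## 1. Introduction

A fluidized granular material loses energy in every collision and must be driven to remain stationary. The steady state is not a Gibbs state, so its velocity distribution is unknown and neither equipartition nor the Einstein relation is guaranteed. The motion of a single intruder is a simple probe of these effects.

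Sarracino, Villamaina, Costantini and Puglisi [1] studied an intruder coupled both to a thermostat and to the grains. For $d=2$ and a Maxwellian gas, they truncated the Kramers–Moyal expansion and obtained a linear Langevin equation, with formulas for the temperature, drag and diffusion coefficient. Their derivation requires $M\gg m$ and a drag dominated by collisions. It has no error estimate, and their simulations show clear deviations at small $M$.

Later work has relaxed these assumptions by approximate methods. Gómez González, Garzó and co-workers treated general masses in the first and second Sonine approximations [2,3]. These agree well with simulations, but their error is not controlled. Within that scheme, the violation of the Einstein relation comes from the kurtosis of the intruder [3,4]. Leading-order Langevin coefficients for a non-Gaussian gas are also known. A recent general treatment is that of Maire and Pagonabarraga [5], whose expansion stops at relative order $(m/M)^{1/2}$.

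The rigorous results known to us concern reversible dynamics. Lods, Mouhot and Toscani [6] bounded the diffusion coefficient in a Maxwellian background with no thermostat. In that case the stationary law is an explicit Maxwellian [7] and the collision operator is self-adjoint. Both properties are lost in the model of [1].

Here we replace them with a reflection inequality for the transition rates, which gives a comparison principle for the mean velocity. We combine it with a splitting of the dynamics into a solvable part and a part that only slows the intruder down. This yields bounds at finite mass, Eqs. (17) and (19)–(22), and exact large mass expansions, Eqs. (24)–(28). The formulas of [1] are the leading terms.

Section 2 defines the model. Section 3 derives the bounds and presents the expansions, and Section 4 evaluates them for the parameters of [1]. Section 5 concludes. The longer calculations are in the appendices.

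## 2. The model

A collision with a grain of velocity $\mathbf v$, along the unit vector $\hat\sigma$, changes the intruder velocity $\mathbf V$ to

$$
\mathbf V'=\mathbf V+kg\,\hat\sigma,\qquad k=\frac{(1+\alpha)m}{M+m},\tag{1}
$$

where $g=u-x$, $u=\mathbf v\cdot\hat\sigma$ and $x=\mathbf V\cdot\hat\sigma$. Between collisions, a thermostat with drag $\gamma_b>0$ and temperature $T_b>0$ acts on the intruder.

As in [1], we adopt the Enskog approximation and take the gas to be unperturbed, with stationary velocity distribution $p(\mathbf v)$. Observables then evolve with the generator

$$
\mathcal L\phi=\mathcal B\phi+\nu\,\mathsf E\big\{|g|\,[\phi(\mathbf V')-\phi(\mathbf V)]\big\},\qquad
\mathcal B=-\eta_b\mathbf V\cdot\nabla+q_b\nabla^2 .\tag{2}
$$

Here $\eta_b=\gamma_b/M$ and $q_b=\gamma_bT_b/M^2$. The symbol $\mathsf E$ averages over $\mathbf v$ and over a uniform $\hat\sigma$. The prefactor is $\nu=\chi\Omega_d/2$, where $\Omega_d$ is the area of the unit sphere and $\chi$ is the contact value of the pair correlation divided by the mean free path.

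### 2.1. The gas as a bath

Only the density $f(u)$ of one velocity component enters (2). The transition rate is

$$
W(\mathbf V'|\mathbf V)=\frac{\chi}{k^2}\,s^{2-d}f\!\left(\frac sk+\mathbf V\cdot\hat\sigma\right),\qquad \mathbf V'-\mathbf V=s\hat\sigma,\quad s>0.\tag{3}
$$

Throughout the paper we make two assumptions.

- **(H1)** $d\ge2$ and $M\ge\alpha m$. The latter means $k\le1$.
- **(H2)** $p$ is isotropic with all moments finite, and $f$ is bounded and non-increasing in $|u|$.

For $d\ge3$ the monotonicity of $f$ is automatic, because a uniform distribution on a sphere of radius $v$ has marginal proportional to $(v^2-u^2)_+^{(d-3)/2}$. For $d=2$ it holds whenever $p$ decreases with the speed.

Write $u_n=\mathsf E|u|^n$ and $f_0=f(0)$, and define

$$
\eta_g=\frac{2k\nu u_1}{d},\qquad q_g=\frac{k^2\nu u_3}{2d},\qquad b=\frac{2k\nu f_0}{d(d+2)},\qquad q=q_b+q_g .\tag{4}
$$

The Langevin drag and temperatures are

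$$
\gamma_g=M\eta_g,\qquad \Gamma=\gamma_b+\gamma_g,\qquad T_g'=\frac{Mq_g}{\eta_g},\qquad T_L=\frac{\gamma_bT_b+\gamma_gT_g'}{\Gamma}.\tag{5}
$$

Take a two-dimensional Maxwellian gas at temperature $T_g$ and let $M\to\infty$. Then $\gamma_g\to(1+\alpha)m\omega_0$, with $\omega_0=\chi\sqrt{2\pi T_g/m}$, and $T_g'\to(1+\alpha)T_g/2$. These are the expressions of [1].

### 2.2. Observables

Angular brackets denote the stationary average, and $V=|\mathbf V|$. We study the temperature $T_{tr}=M\theta$, the autocorrelation $C(t)$ and the kurtosis $a_2$:

$$
\theta=\frac{\langle V^2\rangle}{d},\qquad C(t)=\frac{\langle\mathbf V\cdot e^{t\mathcal L}\mathbf V\rangle}{d},\qquad a_2=\frac{\langle V^4\rangle}{d(d+2)\theta^2}-1 .
$$

The diffusion coefficient is $D_{tr}=\int_0^\infty C(t)\,dt$. The mobility $\mu$ is the drift per unit weak constant force.

We call a polynomially bounded field *isotropic* if it has the form $\zeta(V)\mathbf V$, and write $\zeta\mathbf V\succeq0$ when $\zeta\ge0$. On such fields $\mathcal R=\int_0^\infty e^{t\mathcal L}dt$ is the inverse of $-\mathcal L$. Appendix B shows that the stationary state is unique and that

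$$
D_{tr}=\frac1d\langle\mathbf V\cdot\mathbf h\rangle,\qquad \mu=\frac1{Md}\langle\nabla\cdot\mathbf h\rangle,\qquad \mathbf h=\mathcal R\mathbf V.\tag{6}
$$

It also shows that any isotropic field $\boldsymbol\rho$ satisfies

$$
q_b\langle|\nabla\mathcal R\boldsymbol\rho|^2\rangle\le\langle\boldsymbol\rho\cdot\mathcal R\boldsymbol\rho\rangle .\tag{7}
$$

## 3. Splitting of the collision operator

The modulus in (2) prevents the moment equations from closing. We isolate its effect with the identity

$$
|g|=g\,\mathrm{sgn}\,u+2|g|\,\mathbf 1[u\text{ lies between }0\text{ and }x].
$$

Accordingly $\mathcal L=\mathcal L_0+\mathcal L_1$. On polynomials,

$$
\mathcal L_0=\mathcal B+\nu\sum_{n\ge1}\frac{k^n}{n!}\,\mathsf E\big[S_{n+1}(x)(\hat\sigma\cdot\nabla)^n\big],\qquad
S_n(x)=\sum_{j\ \mathrm{odd}}\binom nj u_j(-x)^{n-j}.\tag{8}
$$

The second part is

$$
\mathcal L_1\phi=2\nu\,\mathsf E\!\int_0^{|x|}\!du\,f(u)(|x|-u)\big[\phi\big(\mathbf V-k(|x|-u)\,\mathrm{sgn}(x)\hat\sigma\big)-\phi(\mathbf V)\big].\tag{9}
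$$

Since $S_{n+1}$ has degree $n$, the operator $\mathcal L_0$ does not raise the degree of a polynomial. Let $\Phi_{2j}=V^{2j}$ and $\Phi_{2j+1}=V^{2j}\mathbf V$. Appendix A shows that $\mathcal L_0\Phi_n=-\lambda_n\Phi_n$ plus terms of lower degree, with $\lambda_n\ge n\eta_b$. In particular,

$$
\begin{aligned}
\mathcal L_0\mathbf V&=-\lambda_1\mathbf V, &\qquad \mathcal L_0V^2&=2dq-\lambda_2V^2,\\
\mathcal L_0\Phi_3&=c_3\mathbf V-\lambda_3\Phi_3, & \mathcal L_0V^4&=e_4+c_4V^2-\lambda_4V^4 ,
\end{aligned}\tag{10}
$$

where

$$
\begin{aligned}
&\lambda_1=\eta_b+\eta_g=\Gamma/M,\qquad \lambda_2=2\lambda_1-\tfrac32k\eta_g,\\
&\lambda_3=3\lambda_1-k\eta_g\Big[\frac32+\frac{3(3-2k)}{d+2}\Big],\qquad
\lambda_4=4\lambda_1-k\eta_g\Big[3+\frac{3(12-16k+5k^2)}{2(d+2)}\Big],\\
&c_3=2(d+2)q-8kq_g,\qquad c_4=4(d+2)q-4k(8-5k)q_g,\qquad e_4=\nu k^4u_5 .
\end{aligned}\tag{11}
$$

All these constants are positive under (H1).

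The operator $\mathcal L_1$ adds a nonlinear drag, $\mathcal L_1\mathbf V=-\psi(V)\mathbf V$, with

$$
\psi(V)=2k\nu\,\mathsf E\Big[\frac{x^2}{V^2}\int_0^{|x|}\frac{(|x|-u)^2}{|x|}f(u)\,du\Big],\qquad 0\le\psi\le bV^2 .\tag{12}
$$

The upper bound uses $f\le f_0$ and $\mathsf E x^4=3V^4/[d(d+2)]$. The function $\psi$ is non-decreasing, because $(|x|-u)^2/|x|$ increases with $|x|$ for $|x|>u$.

In every collision counted in (9), the new normal component $(1-k)x+ku$ lies between $0$ and $x$. Hence $V'\le V$ and $\mathbf V\cdot\mathbf V'\ge0$. Using also $V^2-V'^2\le2(V^2-\mathbf V\cdot\mathbf V')$, we get

$$
\mathcal L_1\Phi_{2j}\le0,\qquad \mathcal L_1\Phi_{2j+1}\preceq-\psi\,\Phi_{2j+1},\qquad \mathcal L_1V^2\ge-2bV^4 .\tag{13}
$$

### 3.1. A reflection inequality

Inequalities between vector fields are useful only if the evolution preserves them. To prove that it does, we compare the jumps to $\mathbf V'$ and to $-\mathbf V'$.

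Suppose $\mathbf V\cdot\mathbf V'\ge0$. Put $s_1=|\mathbf V'-\mathbf V|$ and $s_2=|\mathbf V'+\mathbf V|$, so that $s_1\le s_2$. In the two cases the argument of $f$ in (3) is

$$
y_i=\Big(\frac1k-\frac12\Big)s_i+\frac{V'^2-V^2}{2s_i},\qquad i=1,2 .
$$

It follows that

$$
y_2^2-y_1^2=(s_2^2-s_1^2)\left[\Big(\frac1k-\frac12\Big)^2-\frac{(V'^2-V^2)^2}{4s_1^2s_2^2}\right].
$$

The Cauchy–Schwarz inequality gives $|V'^2-V^2|\le s_1s_2$, so the bracket is non-negative for $k\le1$. Thus $f(y_1)\ge f(y_2)$. Also $s_1^{2-d}\ge s_2^{2-d}$, and therefore

$$
W(\mathbf V'|\mathbf V)\ge W(-\mathbf V'|\mathbf V)\qquad\text{whenever }\mathbf V\cdot\mathbf V'\ge0 .\tag{14}
$$

The threshold is sharp for this inequality. For $k>1$ and a Maxwellian gas, it fails when $\mathbf V'$ is large and parallel to $\mathbf V$.

Now expand $e^{t\mathcal L}$ in the number of collisions. Each term is a time integral of products of two kinds of operator. Both commute with rotations and reflections, so both map isotropic fields to isotropic fields.

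The first is the gain operator. For $\zeta\ge0$, Eq. (14) gives

$$
\mathbf V\cdot\!\int\! W(\mathbf V'|\mathbf V)\zeta(V')\mathbf V'\,d\mathbf V'
=\int_{\mathbf V\cdot\mathbf V'>0}\!\big[W(\mathbf V'|\mathbf V)-W(-\mathbf V'|\mathbf V)\big]\zeta(V')\,\mathbf V\cdot\mathbf V'\,d\mathbf V'\ge0 .
$$

The second is the Ornstein–Uhlenbeck evolution weighted by the probability of having no collision. The collision rate depends only on the speed. Choose the first axis along the initial velocity. By the classical reflection principle, paths that reach $V_1=0$ contribute nothing to the mean of $\zeta V_1$. All other paths end with $V_1>0$.

The series converges absolutely, because the process is non-explosive and has finite moments (Appendix B). We conclude that, *under (H1) and (H2), the evolution preserves the order of isotropic fields:*

$$
\boldsymbol\phi\succeq0\quad\Longrightarrow\quad e^{t\mathcal L}\boldsymbol\phi\succeq0\quad\text{and}\quad\mathcal R\boldsymbol\phi\succeq0 .\tag{15}
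$$

The collisionless term alone shows that $C(t)>0$ for all $t$. The argument uses neither detailed balance nor the form of the stationary distribution.

### 3.2. Bounds at finite mass

**Temperature.** Stationarity gives $\langle\mathcal LV^2\rangle=\langle\mathcal LV^4\rangle=0$. By (10) and (13),

$$
0\le2dq-\lambda_2d\theta\le2b\langle V^4\rangle,\qquad \lambda_4\langle V^4\rangle\le e_4+c_4d\theta .\tag{16}
$$

Eliminating the fourth moment, we find

$$
\boxed{\;M\,\frac{2q\lambda_4-2be_4/d}{\lambda_2\lambda_4+2bc_4}\;\le\;T_{tr}\;\le\;\frac{\gamma_bT_b+\gamma_gT_g'}{\gamma_b+(1-3k/4)\gamma_g}\;}\tag{17}
$$

Equation (16) also bounds the ratio $Y=\langle V^4\rangle/\langle V^2\rangle$ by $(c_4+e_4/d\theta)/\lambda_4$. Here $\theta$ may be replaced by its lower bound whenever that bound is positive. Higher even moments are bounded recursively from $\langle\mathcal L_0V^{2j}\rangle\ge0$.

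**Autocorrelation and diffusion.** Equations (10)–(13) give

$$
-\mathcal L\mathbf V=(\lambda_1+\psi)\mathbf V,\qquad -\mathcal L\Phi_3\succeq\lambda_3\Phi_3-c_3\mathbf V .
$$

Apply $\mathcal R$ to both relations and use (15). The first gives $\mathbf V-\lambda_1\mathbf h=\mathbf j$, where $\mathbf j=\mathcal R(\psi\mathbf V)\succeq0$. The second gives $\lambda_3\mathcal R\Phi_3\preceq\Phi_3+c_3\mathbf h$. Since $\psi\mathbf V\preceq b\Phi_3$ and $\mathbf h\preceq\mathbf V/\lambda_1$,

$$
0\preceq\mathbf j\preceq\frac b{\lambda_3}\Big(V^2+\frac{c_3}{\lambda_1}\Big)\mathbf V .\tag{18}
$$

By Duhamel's formula,

$$
e^{-\lambda_1t}\mathbf V-e^{t\mathcal L}\mathbf V=\int_0^te^{-\lambda_1(t-t')}e^{t'\mathcal L}(\psi\mathbf V)\,dt' ,
$$

and by (15) the right side lies between $0$ and $\mathbf j$. Take scalar products with $\mathbf V$ and average. With

$$
\delta=\frac b{\lambda_3}\Big(Y+\frac{c_3}{\lambda_1}\Big),
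$$

we obtain

$$
\boxed{\;0\le e^{-\Gamma t/M}-\frac{C(t)}{C(0)}\le\delta\qquad\text{for all }t\ge0\;}\tag{19}
$$

$$
\boxed{\;(1-\delta)\frac{T_{tr}}\Gamma\le D_{tr}\le\frac{T_{tr}}\Gamma\;}\tag{20}
$$

Thus the Langevin expressions for $C(t)/C(0)$ and $D_{tr}/T_{tr}$ are upper bounds at every mass allowed by (H1). One explicit number controls the error of both.

**Decay rate.** By (15),

$$
\Lambda_t[\zeta]=\frac{\langle\mathbf V\cdot e^{t\mathcal L}(\zeta\mathbf V)\rangle}{d\,C(t)}
$$

is a positive normalized average over speeds. In terms of it, $-\dot C/C=\lambda_1+\Lambda_t[\psi]$. This is at least $\lambda_1$, so $C$ decreases strictly.

Let $y(t)=\Lambda_t[V^2]$, so that $y(0)=Y$. From (10) and (13),

$$
\dot y\le c_3-(\lambda_3-\lambda_1)y-\big(\Lambda_t[\psi V^2]-y\Lambda_t[\psi]\big).
$$

The last bracket is the average of $[\psi(V)-\psi(\sqrt y)](V^2-y)$. It is non-negative because $\psi$ is non-decreasing.

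By (11), $\lambda_3>\lambda_1$ for $k\le3/4$, hence for all $M\ge5m/3$. Then $y(t)$ never exceeds the larger of $Y$ and $c_3/(\lambda_3-\lambda_1)$. In this range, at all times,

$$
\boxed{\;\frac\Gamma M\le-\frac{\dot C(t)}{C(t)}\le\frac\Gamma M+b\max\Big\{Y,\frac{c_3}{\lambda_3-\lambda_1}\Big\}\;}\tag{21}
$$

The autocorrelation is therefore enclosed between two exponentials.

**Mobility.** Equation (6) gives $\Gamma\mu=1-\langle\nabla\cdot\mathbf j\rangle/d$. We use $|\nabla\cdot\mathbf j|\le\sqrt d\,|\nabla\mathbf j|$, then (7) with $\boldsymbol\rho=\psi\mathbf V$, then (18). The result is

$$
\boxed{\;|\Gamma\mu-1|\le b\left[\frac{\langle V^6\rangle+c_3\langle V^4\rangle/\lambda_1}{d\,q_b\lambda_3}\right]^{1/2}}\tag{22}
$$

### 3.3. Large mass limit

Let $M\to\infty$ with all other parameters fixed and with any ratio $\gamma_b/\gamma_g$. Then $\lambda_n$ and $b$ are of order $k$, while $q_b$ and $q_g$ are of order $k^2$. Equations (17) and (19)–(22) show that

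$$
T_{tr}\simeq T_L,\qquad C(t)\simeq\frac{T_L}{M}e^{-\Gamma t/M},\qquad D_{tr}\simeq\frac{T_L}{\Gamma},\qquad \mu\simeq\frac1\Gamma ,
$$

with errors of relative order $m/M$. For $C(t)$ the error is measured against $C(0)$ and is uniform in time. This proves the formulas of [1] in the present generality.

To go further, assume that $f$ is of class $C^4$ near $u=0$. Let $Z$ be a standard Gaussian variable independent of $u$, and put $U_n=\mathsf E|u+\sqrt{T_S/M}\,Z|^n$. Define $T_S$ and $\Gamma_S$ by

$$
\Gamma_S=\gamma_b+\frac{2Mk\nu}{d}U_1,\qquad \Gamma_ST_S=\gamma_bT_b+\frac{M^2k^2\nu}{2d}U_3 .\tag{23}
$$

These equations have a unique positive solution. They are Eqs. (4) and (5) with the gas velocity replaced by the relative velocity. For a Maxwellian gas they are the first Sonine approximation [2].

The corrections to (23) depend on four numbers:

$$
w=\frac{\gamma_g}\Gamma,\qquad z=\frac{T_L}{T_g'},\qquad \xi_0=\frac{f_0u_3}{u_1^2},\qquad \xi_5=\frac{u_1u_5}{2u_3^2}.
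$$

For a Maxwellian gas, $\xi_0=\xi_5=1$. Set

$$
\Pi=8\xi_5-16z+9z^2-\xi_0z^3 .
$$

Appendix C proves that

$$
a_2=\frac{kw\,\Pi}{2(d+2)z^2}+O(k^2),\tag{24}
$$

$$
\frac{T_{tr}}{T_S}=1-\frac{k^2w^2\xi_0\,\Pi}{8(d+2)z}+O(k^3),\tag{25}
$$

$$
\Gamma_S\,\mu=1+\frac{k^2w^2\xi_0}{24(d+2)}\big(16-18z+3\xi_0z^2\big)+O(k^3),\tag{26}
$$

$$
\frac{D_{tr}}{\mu T_{tr}}=1-\frac{k^2w^2\xi_0\,\Pi}{24(d+2)z}+O(k^3),\tag{27}
$$

$$
\sup_{t\ge0}\Big|\frac{C(t)}{C(0)}-e^{-\Gamma_St/M}\Big|=O(k^2).\tag{28}
$$

Equations (25)–(27) together determine $D_{tr}$ through order $k^2$. Comparison with (17) and (20) shows that the lower bounds there are attained up to relative order $k^2$.

Two known cases provide checks.

- A Maxwellian gas with no thermostat corresponds to $w=z=1$. Then $\Pi=0$, as required by the exact Maxwellian solution [7].
- If in addition $\alpha=1$ and $d=3$, Eq. (26) gives $1+m^2/(30M^2)$. This matches the large mass limit of the second Chapman–Enskog approximation for elastic spheres [8].

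### 3.4. Einstein relation and detailed balance

A linear Langevin equation with white noise always has $D_{tr}=\mu T_{tr}$. Equations (25)–(28) therefore locate the limit of that description. With the coefficients (23), it reproduces $T_{tr}$, $\mu$, $D_{tr}$ and $C(t)$ through order $m/M$. When $\Pi\ne0$, no choice of coefficients can reproduce them at order $(m/M)^2$.

The violation is proportional to the kurtosis, as found in the Sonine approximation in [3,4]. Equation (27) gives its exact leading coefficient. For a Maxwellian gas,

$$
\Pi=-(z-1)(z^2-8z+8).
$$

The Einstein ratio thus exceeds one for $1<z<4-2\sqrt2$. It is below one for $4-2\sqrt2<z<4+2\sqrt2$.

The breakdown of detailed balance at finite mass, anticipated in [1], can be settled directly. Suppose $\mathcal L$ is symmetric in the stationary state. Testing on functions with disjoint supports shows that the jumps satisfy detailed balance on their own. Then $\mathcal B$ is symmetric too, and the stationary law is Maxwellian at temperature $T_b$.

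Write $x'=x+kg$ and $u'=x'-g$. By (3), detailed balance of the jumps reads

$$
f(u)\,e^{-Mx^2/2T_b}=f(u')\,e^{-Mx'^2/2T_b},\qquad\text{where}\quad x'^2-x^2=\frac k{2-k}(u^2-u'^2).
$$

This forces $f$ to be Maxwellian, with

$$
T_b=\frac{(1+\alpha)M}{2M+(1-\alpha)m}\,T_g .
$$

In the driven gas $T_g<T_b$ for $\alpha<1$, so this condition cannot hold. The velocity process is then irreversible at every finite mass.

## 4. Size of the corrections

The dilute simulations of [1] use $d=2$, $m=1$, $\alpha=0.8$, $\gamma_b=0.1$, $T_b=1$ and packing fraction $0.00785$. The Maxwellian approximation for the gas made there gives $T_g\simeq0.474$ and $\omega_0\simeq0.873$. It predicts $T_{tr}\simeq0.461$ at every mass.

Inserting these two values into (11), (16) and (17) gives the following table. The entries are evaluations of the formulas, rounded outward; no simulation is involved.

| $M/m$ | Interval for $T_{tr}$ | Upper bound on $\delta$ |
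|---|---|---|
| 100 | 0.460 – 0.464 | 0.005 |
| 25 | 0.460 – 0.470 | 0.019 |
| 5 | 0.447 – 0.508 | 0.11 |
| 2 | 0.368 – 0.589 | 0.38 |

At $M=100m$, the Langevin values of $C(t)/C(0)$ and $D_{tr}/T_{tr}$ are thus guaranteed to within half a percent. The bounds remain informative at $M=5m$ and $M=2m$, where [1] reports large deviations.

At $M=100m$ one also has $w\simeq0.94$ and $z\simeq1.08$. The $k^2$ term in (27) is then of order $10^{-7}$. This is consistent with the observation in [3] that dilute simulations do not detect the violation.

## 5. Conclusions

The Langevin equation of [1] is the leading term of a controlled theory. Its error is bounded explicitly at finite mass and at all times, without a Gaussian assumption for either species. The first two corrections to the temperature and transport coefficients are now known exactly.

The results concern the Enskog–Lorentz equation (2), which we have not derived from the many-particle dynamics. The gas distribution is an input. The lower bounds, although valid for all $M\ge\alpha m$, become weak or trivial as $M$ approaches $m$. Intruders lighter than $\alpha m$ are not covered.

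Positivity of $C(t)$ and Eq. (19) also give a test of molecular chaos, which is relevant to the memory effects seen at higher densities [9]. Under (H1) and (H2), neither finite mass nor a non-Gaussian gas can make $C(t)$ negative or make it decay more slowly than $e^{-\Gamma t/M}$. Either observation would require effects beyond Eq. (2).

## Appendix A. Calculation of the coefficients

Equation (8) follows from Taylor's formula and $\mathsf E_u[g^n\,\mathrm{sgn}\,u]=S_n(x)$. The polynomials we need are

$$
S_2=-2u_1x,\qquad S_3=u_3+3u_1x^2,\qquad S_4=-4u_3x-4u_1x^3,\qquad S_5=u_5+10u_3x^2+5u_1x^4 .
$$

Let $\Delta=V'^2-V^2=2kxg+k^2g^2$. The increments in one collision are

$$
\mathbf V\cdot(\mathbf V'-\mathbf V)=kxg,\qquad
\mathbf V\cdot(\Phi_3'-\Phi_3)=V^2(\Delta+kxg)+kxg\Delta,\qquad
V'^4-V^4=2V^2\Delta+\Delta^2 .
$$

Denote by an overbar the average over $u$ with weight $g\,\mathrm{sgn}\,u$. Then

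$$
\begin{aligned}
\overline{kxg}&=-2ku_1x^2,\\
\overline\Delta&=k^2u_3-k(4-3k)u_1x^2,\\
\overline{kxg\Delta}&=k^2(2-4k)u_3x^2+k^2(6-4k)u_1x^4,\\
\overline{\Delta^2}&=k^4u_5+k^2(4-16k+10k^2)u_3x^2+k^2(12-16k+5k^2)u_1x^4 .
\end{aligned}
$$

Now use $\mathsf Ex^2=V^2/d$ and $\mathsf Ex^4=3V^4/[d(d+2)]$, and add the contribution of $\mathcal B$. This gives (10) and (11).

For general $n$, the top degree in (8) comes from the term $j=1$. Let $\varphi(k)$ be $\Phi_n(\mathbf V-kx\hat\sigma)$ for even $n$, and its component along $\mathbf V$ for odd $n$. The top-degree collisional term sums to

$$
\nu u_1\,\mathsf E[\varphi(k)-\varphi(0)+k\varphi'(k)].
$$

On $0\le k\le1$, both $|\mathbf V-kx\hat\sigma|$ and $V^2-kx^2$ are non-negative and non-increasing. Hence $\varphi$ is non-increasing and this term is non-positive. The thermostat contributes $-n\eta_b\Phi_n$, so $\lambda_n\ge n\eta_b$.

## Appendix B. Stationary state and linear response

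By Appendix A and (13), $\mathcal LV^{2j}\le K_j-j\eta_bV^{2j}$ for some constant $K_j$. Collisionless paths have a positive transition density, bounded below on compact sets.

Under these two conditions the Foster–Lyapunov theorems of Meyn and Tweedie [10] apply. They give non-explosion, a unique stationary law with all moments finite, and

$$
|e^{t\mathcal L}\phi-\langle\phi\rangle|\le Ke^{-ct}(1+V^{2j})\qquad\text{whenever }|\phi|\le1+V^{2j},
$$

with $c>0$. By uniqueness the stationary law is isotropic. Isotropic fields therefore have zero mean, and $\mathcal R$ is well defined on them.

The field $\boldsymbol\phi=\mathcal R\boldsymbol\rho$ solves $\mathcal B\boldsymbol\phi=-\boldsymbol\rho-(\mathcal L-\mathcal B)\boldsymbol\phi$, whose right side is polynomially bounded. Interior elliptic estimates [11], on balls of radius $1/(1+V)$, show that $\boldsymbol\phi\in W^{2,p}_{\rm loc}$ for every finite $p$. They also show that $\nabla\boldsymbol\phi$ is continuous and polynomially bounded. This suffices for Itô's formula [12].

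Averaging the identity

$$
\mathcal L|\boldsymbol\phi|^2=-2\boldsymbol\phi\cdot\boldsymbol\rho+2q_b|\nabla\boldsymbol\phi|^2+\int W(\mathbf V'|\mathbf V)\,|\boldsymbol\phi(\mathbf V')-\boldsymbol\phi(\mathbf V)|^2d\mathbf V'
$$

proves (7).

A constant force $\mathbf F$ adds $\mathbf F\cdot\nabla/M$ to the generator. Stationarity of the mean of $\mathbf h$ then gives $\langle\mathbf V\rangle_{\mathbf F}=\langle(\mathbf F\cdot\nabla)\mathbf h\rangle_{\mathbf F}/M$. The moment bounds are uniform for small $\mathbf F$, so by uniqueness the stationary laws converge as $\mathbf F\to0$. Isotropy then yields the formula for $\mu$ in (6). The formula for $D_{tr}$ is immediate from its definition.

## Appendix C. Expansion with controlled remainder

The ordering of terms below is that of van Kampen's expansion [13]. Stationary averages are estimated by the generator form of Stein's method [14], and the dynamical remainders by (15).

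**Scaling.** Set

$$
\mathbf X=\mathbf V/\sqrt\theta,\qquad \hat{\mathcal L}=\mathcal L/\lambda_1,\qquad \hat{\mathcal R}=\lambda_1\mathcal R,\qquad \kappa=b\theta/\lambda_1 .
$$

By (17), $\theta$ is of order $k$ and $q/(\lambda_1\theta)=1+O(k)$. From (4),

$$
\frac{q_g}{\eta_g\theta}=\frac1z+O(k),\qquad (d+2)\kappa=\frac{kwz\xi_0}4+O(k^2),\qquad \frac{e_4}d=16k\xi_5\frac{q_g^2}{\eta_g}.\tag{C1}
$$

A monomial $x^j$ in $S_{n+1}$ has $n+j$ even and contributes to $\hat{\mathcal L}$ at order $k^{(n+j)/2-1}$. The terms with $n+j=2$, together with the thermostat, give $\mathcal A_0+O(k)$, where $\mathcal A_0=\nabla^2-\mathbf X\cdot\nabla$.

In (9) write $f=f_0+f_2u^2+O(u^4)$. This holds for all $u$, since $f$ is bounded. The term $u^{2i}$, combined with the $n$-th Taylor term of $\phi$, integrates to a multiple of $k^nx^{n+2+2i}(\hat\sigma\cdot\nabla)^n\phi$. It therefore contributes at order $k^{n+i}$. The only such term of order $k$ is $-\kappa X^2\mathbf X\cdot\nabla\phi$. The $O(u^4)$ part contributes at most a constant times $k^3X^7\sup_{X'\le X}|\nabla\phi|$.

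Hence, for a polynomial $\phi(\mathbf X)$,

$$
\hat{\mathcal L}\phi=\mathcal A_0\phi+k\mathcal A_1\phi+k^2\mathcal A_2\phi+O(k^3).\tag{C2}
$$

Here $\mathcal A_1\phi$ and $\mathcal A_2\phi$ are polynomials whose coefficients stay bounded as $k\to0$. For functions, $O(k^j)$ means bounded by $Kk^j(1+X^{2N})$, with $K$ and $N$ independent of $k$. For isotropic fields the bound has an extra factor $X$.

**Three estimates.** By (13), $\hat{\mathcal L}\Phi_n$ is bounded above by $-(n\eta_b/\lambda_1)\Phi_n$ plus lower terms with bounded coefficients. The ratio $\eta_b/\lambda_1$ stays bounded away from zero. This has three consequences.

1. By induction on $n$, all moments of $X$ are bounded uniformly in $k$.
2. By the same induction and (15), $\hat{\mathcal R}$ maps isotropic fields that are $O(k^j)$ to fields that are $O(k^j)$. By (7), the gradient of the image has root mean square $O(k^j)$, since $q_b/(\lambda_1\theta)$ is bounded below.
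3. For a polynomial $\phi$, we have $\langle\phi\rangle=\langle\phi\rangle_G+O(k)$, where $G$ is the standard Gaussian in $\mathbf X$. To see this, solve $\mathcal A_0\Psi=\phi-\langle\phi\rangle_G$ with a Hermite expansion. Then use $\langle\hat{\mathcal L}\Psi\rangle=0$, Eq. (C2) and estimate 1.

**Kurtosis.** Stationarity of $V^2$ and $V^4$, with (10), (C2) and estimate 3, gives

$$
q=\theta\big[\lambda_1-\tfrac34k\eta_g+(d+2)b\theta\big]+O(k^4),\tag{C3}
$$

$$
e_4+d\theta c_4-d(d+2)\theta^2(1+a_2)\lambda_4-4d(d+2)(d+4)b\theta^3=O(k^5).
$$

Substitute (11) and (C3) into the second relation. Since $a_2=O(k)$,

$$
4(d+2)\lambda_1\theta^2a_2=\frac{e_4}{d}-32kq_g\theta+18k\eta_g\theta^2-8(d+2)b\theta^3+O(k^5).
$$

With (C1), this is (24).

**Temperature.** Let $H(s)$ be the average of $\mathcal LV^2/d$ over a Gaussian with variance $s$ per component. Gaussian integration by parts gives $\mathsf E[xg|g|]=-2s\,\mathsf E|g|$. Thus $H(T_S/M)=0$ is precisely (23).

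From (9),

$$
\mathcal L_1V^2=-2k\nu\,\mathsf E\int_0^{|x|}f(u)(|x|-u)^2\big[(2-k)|x|+ku\big]du .
$$

This is non-increasing in $V$, with derivative $O(bV^3)$. Hence $H'\le-\lambda_2$ and $H(0)=2q$, so the root of $H$ is unique and of order $k$. Moreover $H'(s)=-2\lambda_1[1+O(k)]$ for $s=O(k)$.

Subtract $\langle\mathcal LV^2\rangle/d=0$ from $H(\theta)$. The $\mathcal L_0$ terms cancel, because both distributions have variance $\theta$. By estimate 3, what remains is

$$
H(\theta)=2\lambda_1\theta\big[(d+2)\kappa a_2+O(k^3)\big].
$$

The mean value theorem gives $T_{tr}/T_S=1-(d+2)\kappa a_2+O(k^3)$, which is (25).

**Mobility and diffusion.** The field $\hat{\mathbf h}=\hat{\mathcal R}\mathbf X$ satisfies

$$
\Gamma\mu=\frac{\langle\nabla\cdot\hat{\mathbf h}\rangle}{d},\qquad \frac{\Gamma D_{tr}}{T_{tr}}=\frac{\langle\mathbf X\cdot\hat{\mathbf h}\rangle}{d}.
$$

The operator $\mathcal A_0$ is invertible on isotropic polynomial fields. Define

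$$
\mathbf h_1=-\mathcal A_0^{-1}\mathcal A_1\mathbf X,\qquad
\mathbf h_2=-\mathcal A_0^{-1}(\mathcal A_1\mathbf h_1+\mathcal A_2\mathbf X),\qquad
\tilde{\mathbf h}=\mathbf X+k\mathbf h_1+k^2\mathbf h_2 .
$$

Then $-\hat{\mathcal L}\tilde{\mathbf h}=\mathbf X+O(k^3)$. By estimate 2, replacing $\hat{\mathbf h}$ with $\tilde{\mathbf h}$ changes both averages by $O(k^3)$.

Let $\mathbf S=(X^2-d-2)\mathbf X$, so that $\mathcal A_0\mathbf S=-3\mathbf S$. Since $k\mathcal A_1\mathbf X=-\kappa X^2\mathbf X$, we can write

$$
\tilde{\mathbf h}=A\mathbf X-\frac\kappa3\mathbf S+k^2\mathbf Q .
$$

Here $A=1+O(k)$, and $\mathbf Q$ is a polynomial field with bounded coefficients and $\langle\mathbf X\cdot\mathbf Q\rangle_G=\langle\nabla\cdot\mathbf Q\rangle_G=0$. The relations $\langle\nabla\cdot\mathbf S\rangle=0$ and $\langle\mathbf X\cdot\mathbf S\rangle=d(d+2)a_2$ are exact. Estimate 3 therefore gives

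$$
\Gamma\mu=A+O(k^3),\qquad \frac{\Gamma D_{tr}}{T_{tr}}=A-\frac{d+2}3\kappa a_2+O(k^3).
$$

The ratio of these two expressions is (27).

To find $A$, take the Gaussian scalar product of $-\hat{\mathcal L}\tilde{\mathbf h}=\mathbf X+O(k^3)$ with $\mathbf X$. The $\mathbf Q$ term contributes $O(k^3)$. Integration by parts and (25) give

$$
-\frac1d\langle\mathbf X\cdot\hat{\mathcal L}\mathbf X\rangle_G=\frac{\Gamma_S}{\Gamma}+O(k^3).
$$

By (10) and (C2), up to terms of relative order $k^2$,

$$
-\mathcal L\big[(V^2-(d+2)\theta)\mathbf V\big]=\big[\lambda_3V^2-c_3+3bV^4-(d+2)\theta(\lambda_1+bV^2)\big]\mathbf V .
$$

The projection replaces $V^2$ by $(d+2)\theta$ and $V^4$ by $(d+2)(d+4)\theta^2$ inside the bracket. Using (11) and (C3),

$$
-\frac1d\langle\mathbf X\cdot\hat{\mathcal L}\mathbf S\rangle_G
=\frac{8kq_g-9k\eta_g\theta+6(d+2)b\theta^2}{\lambda_1\theta}+O(k^2)
=kw\Big(\frac8z-9+\frac32\xi_0z\Big)+O(k^2).
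$$

Therefore

$$
\frac{A\,\Gamma_S}{\Gamma}=1+\frac{\kappa kw}{3}\Big(\frac8z-9+\frac32\xi_0z\Big)+O(k^3).
$$

With (C1), this proves (26).

**Autocorrelation.** Suppose an isotropic polynomial field satisfies $\hat{\mathcal L}\boldsymbol\phi=-\ell\boldsymbol\phi+O(k^j)$ with $\ell\ge0$. Duhamel's formula, (15) and estimate 2 then give $e^{\tau\hat{\mathcal L}}\boldsymbol\phi=e^{-\ell\tau}\boldsymbol\phi+O(k^j)$, uniformly in $\tau\ge0$.

We apply this twice:

- to $\boldsymbol\phi=\mathbf S$, with $\ell=3$ and $j=1$;
- to $\boldsymbol\phi=\mathbf X-\kappa\mathbf S/2$, with $\ell=\Gamma_S/\Gamma=1+(d+2)\kappa+O(k^2)$ and $j=2$.

Both $\kappa$ and $\langle\mathbf X\cdot\mathbf S\rangle$ are $O(k)$. Hence $\langle\mathbf X\cdot e^{\tau\hat{\mathcal L}}\mathbf X\rangle/d=e^{-\Gamma_S\tau/\Gamma}+O(k^2)$ uniformly in $\tau=\lambda_1t$. This is (28).
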